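\documentclass[10pt]{article}
\usepackage{latexsym,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.1in}}
\def\mcF{\mathcal{F}}
\def\mcG{\mathcal{G}}
\def\load{\mathrm{load}}
\title{Covering vertices by sequential paths\\ within a polylogarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the {\sc $[k,\ell]$-Path Packing} problem: cover as many vertices of a graph as possible by vertex-disjoint paths having between $k$ and $\ell$ vertices each, where $2\le k\le\ell\le\infty$.
It is the path counterpart of sequential star packing, and it includes both $k$-path packing and covering vertices by long paths.
All previously known approximation ratios are linear in $k$.
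For stars and for $2$-connected patterns, a nearly linear ratio is known to be unavoidable.
We show that paths are exponentially easier:
\begin{itemize}
\parskip=0pt
\item {\sc $[k,\ell]$-Path Packing} has an $O(\log^{180}k)$-approximation algorithm with expected running time $2^{O(k)}|V|^{O(1)}$;
\item the standard linear program for packing $k$-vertex paths has integrality gap $O(\log^{180}k)$.
\end{itemize}
This answers a 2015 question of Guruswami and Lee, who asked whether the packing problem for some class of connected $k$-vertex patterns, in particular for paths, has a ratio $k^{\epsilon}$ with $\epsilon<1$.
The algorithm rebuilds a fractional packing globally.
It merges the crowded parts of the paths into long disjoint cycles, and then uses these cycles to connect the uncrowded ends by long paths.
\end{abstract}

\section{Introduction}

A path on $i$ vertices is called an {\em $i$-path}.
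Let $2\le k\le\ell$, where $\ell$ may be infinite.
The {\sc $[k,\ell]$-Path Packing} problem takes a simple undirected graph $G=(V,E)$ and asks for vertex-disjoint paths, each having between $k$ and $\ell$ vertices, that together contain as many vertices as possible.
The case $\ell=k$ is {\sc $k$-Path Packing}, and the case $\ell=\infty$ is known as covering vertices by long paths~\cite{GEF22}.

Our starting point is the work of Hu et al.~\cite{HZC26} on {\sc $[k,\ell]$-Star Packing}, where the candidates are the stars with between $k$ and $\ell$ satellites.
Their local search algorithms have ratios of about $k/2$.
They ask for techniques other than local search, and for global structures that guarantee a good packing.
For stars, no technique can do much better than a linear ratio unless P $=$ NP.
Indeed, take a graph of maximum degree $k\ge3$, subdivide every edge, and add pendant vertices to raise the degree of each original vertex to $k$.
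Feasible star packings then correspond to independent sets of the original graph (cf.~\cite{GL15}), which are NP-hard to approximate within $\Omega(k/\log^4k)$~\cite{Cha16}.

The underlying question is whether {\em any} connected pattern escapes this linear dependence.
Guruswami and Lee~\cite{GL15} proved that packing any $2$-connected $k$-vertex pattern is hard to approximate within $\Omega(k/\log^7k)$ unless NP $\subseteq$ BPP.
They asked whether connectivity alone implies such hardness, or whether some class of connected patterns admits a ratio such as $k^\epsilon$ with $\epsilon<1$.
They singled out {\sc $k$-Path Packing} as an unknown case.

To our knowledge, all ratios obtained for paths so far are linear in $k$.
{\sc $k$-Path Packing} is NP-hard for $k\ge3$~\cite{KH83}.
Its best general ratios come from $k$-set packing: $\frac{k+1}3+\epsilon$ by Cygan~\cite{Cyg13}, and recently $\frac k4+O(\sqrt k)$ by Hajiaghayi and Mittal~\cite{HM26}.
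The latter authors also show that the constant $\frac14$ is optimal for set packing unless NP $\subseteq$ BPP.
For $\ell=\infty$, Gong et al.~\cite{GEF22} gave a local search algorithm with ratio $0.4394k+O(1)$, and better ratios are known for $k=4$ and $k=5$~\cite{GCL23,GCL24}.

\subsection{Other related work}

The dual problem asks for the fewest vertices that meet every $k$-path.
Lee~\cite{Lee19} gave an $O(\log k)$-approximation algorithm for it, for every fixed $k$.
This does not transfer to packing, because the two optima differ by a factor of $k$ already in the complete graph on $2k-1$ vertices.

The integrality gap of path packing is also tied to Lov\'asz's question on paths in vertex-transitive graphs.
Suppose that a connected vertex-transitive graph has $n$ vertices and that its longest paths have $k$ vertices.
Then no two $k$-paths are disjoint, while there is a fractional packing of value $n/k$.
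So a polylogarithmic gap forces nearly linear paths in these graphs.
Such paths were found only recently~\cite{BCP26,LM26}, and Ma and Zhao~\cite{MZ26} proved a linear bound.
We neither use nor improve these results.

\subsection{Our contributions and paper organization}

We give an $O(\log^{180}k)$-approximation algorithm for {\sc $[k,\ell]$-Path Packing}, and the same bound on the integrality gap (Theorem~\ref{thm:main}).
The length requirement is met exactly.
We have not optimized the exponent or the constants, and the ratio beats the linear ones only for very large $k$.

Section 2 samples from the linear program a family of $k$-paths with low congestion.
It splits each path into a crowded {\em middle} and uncrowded {\em arms}.
Section 3 turns a good fraction of the middles into disjoint cycles, each much longer than a middle.
Cutting these cycles into $k$-paths would not suffice, because nearly all of the length may lie in the arms.
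Section 4 therefore proves a routing theorem: if terminals are linked to well separated points of long paths, then a constant fraction of them can be paired up by disjoint long paths.
Section 5 applies it with the inner ends of the arms as terminals, and Section 6 concludes.

Several ingredients have precedents.
Patching the cycles of a cycle cover is classical~\cite{Kar79}.
Lokshtanov and Marx~\cite{LM13} use posimodularity to uncross sets with small boundary.
Scanning a minimal linkage from one side to the other goes back to Robertson and Seymour~\cite{RS83}; see also Chuzhoy and Tan~\cite{CT21}.
Apart from textbook facts, the proofs rely only on color-coding~\cite{AYZ95} and on the following standard consequence of Mader's min-max theorem.

\begin{theorem}[Mader~\cite{Mad78}; see \cite{CGG06,CCG08} for this form and an algorithm]
\label{thm:mader}
Given disjoint vertex sets in a graph, consider the paths that join two different sets and have no inner vertex in any of the sets.
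In polynomial time one can find a maximum collection of vertex-disjoint such paths, say $B$ of them, and at most $2B$ vertices that meet all such paths.
\end{theorem}

\section{Reducing to a family with low congestion}

From now on, {\em disjoint} means vertex-disjoint, and two subgraphs or vertex sets {\em meet} if they share a vertex.
A {\em family} is a multiset of $k$-paths of $G$, called its {\em members}.
Its {\em congestion} is the largest number of members through one vertex.
Let
\[
\nu^*=\max\Big\{\sum_P x_P \;:\; x\ge0,\ \sum_{P\ni v}x_P\le1 \text{ for all } v\in V\Big\},
\]
where $P$ ranges over the $k$-paths of $G$.
We assume that $G$ has a $k$-path, and we put $z=\max\{20000,\lceil\log_2k\rceil\}$.

\begin{lemma}
\label{lem:sample}
A family with congestion at most $z$ and with $m\ge\nu^*/16$ members can be found in expected time $2^{O(k)}|V|^{O(1)}$.
\end{lemma}
\begin{proof}
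Separation for the dual program asks for a $k$-path of minimum vertex weight, which color-coding finds within the stated time~\cite{AYZ95}.
So the ellipsoid method gives an optimal $x$ with polynomial support.
If $\nu^*\le16$, one path suffices.

Otherwise, sample each $P$ independently with probability $x_P$.
Then remove every path having a vertex that lies on more than $z$ sampled paths.
By Chebyshev's inequality, at least $\nu^*/2$ paths are sampled with probability at least $3/4$.
A sampled path is removed with probability at most $k/z!\le1/16$.
By Markov's inequality, at most $\nu^*/4$ paths are removed with probability at least $3/4$.
We repeat the trial until $\nu^*/4$ paths remain.
\end{proof}

We fix such a family and its size $m$, and we set
\[
b=z^{26},\qquad g=z^{27},\qquad D=10g^2,\qquad q=z^{59},\qquad t=m/z^{180}.
\]
The goal is to find at least $t$ disjoint $k$-paths, and {\em the algorithm stops as soon as it has them}.
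In particular, it performs the two checks below whenever they are invoked.
We may therefore assume their conclusions.

\begin{observation}
\label{obs:stop}
Unless the algorithm stops,
\begin{enumerate}
\parskip=0pt
\item if each member of a subfamily $\mcG$ meets at most $d$ members of $\mcG$, itself included, then $|\mcG|<dt$, since greedy selection finds $|\mcG|/d$ disjoint members;
\item in a collection of disjoint vertex sets, fewer than $t$ sets contain a whole member.
\end{enumerate}
\end{observation}

\begin{definition}[Middle and arms]
Let $P$ be a member of a subfamily $\mcF$.
A vertex $v$ of $P$ is {\em central} if both subpaths from $v$ to the ends of $P$, with $v$ included, meet more than $D$ members of $\mcF$.
The central vertices form a possibly empty subpath, the {\em middle} of $P$ with respect to $\mcF$.
The components of $P$ minus its middle are the {\em arms} of $P$.
\end{definition}

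\begin{observation}
\label{obs:arms}
The arms of $P$ together meet at most $2D$ members of $\mcF$, and they contain both ends of $P$.
The middle of $P$ can only shrink when other members are removed from $\mcF$.
\end{observation}
\begin{proof}
Take the longest prefix and the longest suffix of $P$ that each meet at most $D$ members.
Their union is the set of non-central vertices.
Both are nonempty since $D\ge z$, and both can only grow when members are removed.
\end{proof}

\section{Covering the middles by long cycles}

In this section we fix a subfamily $\mcF$ and an integer $1\le\lambda<2k$ such that, with respect to $\mcF$,
\begin{equation}
\label{eq:middles}
\begin{array}{l}
\text{every middle has at most $\lambda$ vertices, and}\\
\text{at least $m/z^2$ middles have more than $\lambda/2$ vertices.}
\end{array}
\end{equation}
Let $H$ be the union of the members of $\mcF$.
Its maximum degree is at most $2z$.
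For $U\subseteq V(H)$, let $\partial(U)$ be the number of edges of $H$ with exactly one end in $U$.

\subsection{Windows}

The obstacle to lengthening a cycle is that it may be enclosed in a set with small boundary.
We keep track of such sets by a partition of $V(H)$ into {\em windows}.
Each window $W$ induces a connected subgraph of $H$, has $\partial(W)\le b$, and contains no whole member of $\mcF$.
Initially the windows are the singletons.

\begin{observation}
\label{obs:window}
Consider subpaths of members of $\mcF$, each meeting at least two windows, such that those taken from the same member are edge-disjoint.
At most $zb=g$ of them meet any given window, since each such subpath uses a boundary edge of that window.
In particular, a window meets at most $g$ members.
\end{observation}

\begin{definition}[Operation {\sc Regroup}]
Let $1\le\beta\le b$.
Let $U$ be a set that induces a connected subgraph of $H$, contains no whole member, has $\partial(U)\le\beta$, and meets more than $3\beta$ windows.
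Say that a set {\em splits} a window if it contains some but not all of its vertices.
Start with $U'=U$.
While $U'$ splits a window $W$ with $\partial(U'\setminus W)\le\partial(U')$, replace $U'$ by $U'\setminus W$.
Finally, replace the windows $W$ that meet $U'$ by the components of $H[U']$ and of the graphs $H[W\setminus U']$.
\end{definition}

\begin{lemma}
\label{lem:regroup}
Operation {\sc Regroup} produces a partition into fewer windows.
\end{lemma}
\begin{proof}
Windows are connected, so $U$ splits at most $\beta$ of them.
Hence more than $2\beta$ windows lie inside $U$, and they stay inside $U'$.

At the end we have $\partial(U')\le\beta$.
For every window $W$ that is still split, the posimodular inequality
\[
\partial(U'\setminus W)+\partial(W\setminus U')\le\partial(U')+\partial(W)
\]
gives $\partial(W\setminus U')<\partial(W)$.
Passing to a component does not increase $\partial$, so all new parts are valid windows.

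Each component of a graph $H[W\setminus U']$ has an edge to $U'$, so there are at most $\beta$ such components in total.
If $H[U']$ is disconnected, each of its components has an edge to $U\setminus U'$, so it too has at most $\beta$ components.
Thus at most $2\beta$ new windows replace more than $2\beta$ old ones.
\end{proof}

Whenever the construction below encounters a set to which {\sc Regroup} applies, we apply it and restart from Section~\ref{sec:initial} with the new windows.
This happens at most $|V(H)|$ times.
The following statements describe the last run, in which it does not happen.

\subsection{The initial cycles}
\label{sec:initial}

\begin{lemma}
\label{lem:initial}
In expected polynomial time we can find an integer $1\le\omega\le\lambda$, a set of {\em marked} vertices lying on middles, a set of {\em flagged} vertices, and disjoint cycles of $H$, such that
\begin{enumerate}
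\parskip=0pt
\item every window has at most $2\omega$ marked vertices and at most one flagged vertex;
\item every cycle has at least $\omega$ marked vertices and at least $g$ flagged vertices;
\item the cycles have at least $m\lambda/z^{113}$ marked vertices in total.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1: cores.}
If the middle of $P$ meets fewer than $g$ windows, then $P$ meets at most $2D+g^2\le3D$ members.
By Observation~\ref{obs:stop}, there are fewer than $3Dt\le m/(2z^2)$ such members.

Cut every other middle into disjoint subpaths, called {\em cores}, each meeting at least $g$ and fewer than $2g$ windows.
To do so, repeatedly cut off the shortest prefix that meets $g$ windows, and add the final leftover to the last core.
Each core {\em belongs} to the member from which it was cut.
By (\ref{eq:middles}), the numbers of vertices of the cores sum to at least $m\lambda/(4z^2)$.

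There are at most $2z$ powers of two between $1$ and $k$.
So for one of them, $\omega$, at least $m\lambda/(16z^3\omega)$ cores have between $\omega$ and $2\omega$ vertices.
By Observation~\ref{obs:window}, a core shares a window with at most $2g^2$ cores, itself included.
Among the cores of this size we greedily keep
\[
N\ge\frac{m\lambda}{32z^3g^2\omega}
\]
cores, no two of which meet the same window, and we forget all others.
Mark all vertices of the kept cores, and flag in each of them $g$ vertices from distinct windows.
This gives item 1.

{\bf Step 2: a sparse forest.}
Sample each member of $\mcF$ independently with probability $1/(4g^2)$.
Let $K$ consist of a spanning tree of each component of the union of the sampled members.
By Observation~\ref{obs:stop}, $K$ has fewer than $t$ components.
A core $Y$ belonging to $P$ is {\em available} if it is disjoint from $K$ and $P$ meets $K$ on both sides of $Y$.

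At most $2g^2$ members meet $Y$, and with probability at least $1/2$ none of them is sampled.
The ends of $Y$ are central, so on each side of $Y$ the path $P$ meets at least $D-2g^2=8g^2$ members that avoid $Y$.
Hence $Y$ is available with probability at least $\frac12(1-2e^{-2})>\frac13$.
With probability at least $1/9$, at least $N/4$ cores are available.
We repeat the sampling until this holds.

{\bf Step 3: ears.}
We now enlarge $K$, and a core ceases to be available once it meets $K$.
An {\em ear} is a subpath of a member $P$ that has both ends in $K$, has no inner vertex in $K$, and contains an available core belonging to $P$.
We call these cores the ear's {\em own} cores.

Every available core is owned by exactly one ear.
By Observation~\ref{obs:window}, it meets at most $2g^2$ ears.
By double counting, some ear with $j\ge1$ own cores meets at most $2g^2j$ available cores.
Add this ear to $K$, and repeat until no core is available.
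The added ears own at least $N/(8g^2)$ cores.
These cores contain at least
\[
\frac{\omega N}{8g^2}\ge\frac{m\lambda}{256z^3g^4}=\frac{m\lambda}{256z^{111}}
\]
marked vertices.

Fewer than $t$ of the ears joined two components of $K$ when they were added.
The own cores of each such ear lie in one middle and so have at most $\lambda$ vertices.
Every other added ear lies on a cycle of $K$.
Thus at least $m\lambda/(512z^{111})$ marked vertices lie on cycles of $K$.

Moreover, every cycle of $K$ contains a whole ear, namely the last added ear from which it uses an edge.
Indeed, the cycle was present right after that addition, when the inner vertices of the ear had degree two.
So every cycle of $K$ contains a whole core and satisfies item 2.

{\bf Step 4: disjoint cycles.}
A uniformly random element of the binary cycle space of $K$ contains any given edge that lies on a cycle with probability $1/2$.
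So, with probability at least $1/3$, it covers a quarter of the marked vertices that lie on cycles.
Take such an element.
Its degrees are even and at most $2z$.

Orient it so that in-degrees equal out-degrees, and add loops to make all of them equal to $z$.
By K\"onig's edge coloring theorem, it splits into $z$ collections of disjoint directed cycles.
Apart from the loops, these are cycles of $K$, since each edge has only one orientation.
One collection covers at least $m\lambda/(2048z^{112})\ge m\lambda/z^{113}$ marked vertices by cycles that are not loops.
\end{proof}

\subsection{Merging the cycles}

The {\em weight} of a subgraph is its number of marked vertices.
From now on, a vertex loses its mark permanently as soon as it is not on a current cycle.
Thus the total weight never increases.

The cycles are merged in {\em phases}.
A phase starts with disjoint cycles of total weight $w>0$.
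Its parameters are positive integers $s<s'$ and $\beta$, and a function $\mu\ge0$ on $V(H)$, extended additively to sets and fixed during the phase.
With $a=zs'/s$, we require at the start that
\begin{equation}
\label{eq:phase}
\begin{array}{l}
z^2a^3\le\beta\le b,\qquad \mu(W)\le1\text{ for every window }W,\\
\text{every cycle $C$ has weight at least $s$ and }\mu(C)>3\beta.
\end{array}
\end{equation}

A cycle is {\em short} if its weight is less than $s'$, and {\em long} otherwise.
We will maintain that every cycle has weight at least $s$ and that every short cycle $C$ has $\mu(C)>3\beta$.
A {\em bridge} is a path of $H$ that joins two different cycles, at least one of them short, and has no inner vertex on any cycle.
We compute a maximum collection of disjoint bridges by Theorem~\ref{thm:mader}, using one set for each short cycle and one set for all long cycles together.

\begin{definition}[Operation {\sc Merge}]
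Given at least $81a^2w/s$ disjoint bridges, do the following.
\begin{enumerate}
\parskip=0pt
\item
Partition the vertices of each long cycle into subpaths of weight in $[s',2s')$, called {\em blocks}.
Each short cycle, opened at an arbitrary edge, is a single block.
Partition every block into at most $3a$ subpaths, called {\em arcs}.
The inner vertices of an arc must have total weight at most $s/z$ and, on a short cycle $C$, total $\mu$-value at most $\mu(C)/2$.
\item
Choose at most one arc from each block, never from two consecutive blocks of a cycle, so that at least $w/s$ of the bridges have both ends in chosen arcs.
\item
Find a cycle, possibly of length two, in the multigraph whose nodes are the chosen arcs and whose edges are these bridges.
Add the bridges of this cycle to the current cycles.
In each of its arcs, delete the edges and inner vertices of the subpath between the two bridge ends.
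\end{enumerate}
\end{definition}

The three steps can be carried out in polynomial time.
For step 1, cut each block just before every $\lceil s/z\rceil$-th marked vertex, which gives at most $2a+1$ arcs.
On a short cycle $C$, also cut just before the vertex at which the running $\mu$-total first exceeds $\mu(C)/2$.

For step 2, color the blocks of each cycle with three colors so that consecutive blocks differ.
Independently for each cycle, pick a random color, and then a random arc in every block of that color.
Both ends of a bridge are in chosen arcs with probability at least $1/(9a)^2$.
The method of conditional expectations finds a suitable choice.

For step 3, there are at most $w/s$ blocks, so the multigraph has at least as many edges as nodes.
The result of step 3 is $2$-regular, so it is again a collection of disjoint cycles.

A phase applies {\sc Merge} as long as possible and then drops the short cycles.

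\begin{lemma}
\label{lem:merge}
A phase takes polynomial time.
It ends with disjoint cycles, each of weight at least $s'$, whose total weight is at least $(1-3/z)w-ts'$.
\end{lemma}
\begin{proof}
Consider one operation, and suppose that it involves $j$ short cycles.
Each such cycle $C$ leaves a single path, of weight at least $s-s/z$ and $\mu$-value at least $\mu(C)/2$.
Each path left from an involved long cycle has weight at least $s'-s/z$.
This is clear if only one arc of that cycle is involved, and otherwise the path contains a whole block.

If no long cycle is involved, then $j\ge2$, exactly $j$ arcs are used, and one new cycle is formed.
It has weight at least $s$ and $\mu$-value more than $3\beta$.
If a long cycle is involved, then at most $2j$ arcs are used, because every bridge has an end on a short cycle.
In this case every new cycle contains a path left from a short cycle and a path left from a long cycle, so it is long.

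In both cases the invariant is maintained, and the number of short cycles drops by at least half the number of arcs used.
Hence at most $2w/s$ arcs are used during the phase, and the weight lost in them is at most $2w/z$.

When {\sc Merge} is no longer applicable, Theorem~\ref{thm:mader} gives a set $X$ of at most $162a^2w/s$ vertices that meets all bridges.
For a short cycle $C$, let $U_C$ be the union of $V(C)$ and all components of $H-X$ that meet $C$.
Such a component meets no other cycle.
So the sets $U_C$ are disjoint, and each induces a connected subgraph.
Every edge leaving $U_C$ has an end in $X$, whence $\sum_C\partial(U_C)\le4z|X|$.
The short cycles with $\partial(U_C)>\beta$ therefore have total weight at most
\[
s'\cdot\frac{648za^2w}{s\beta}=\frac{648a^3w}{\beta}\le\frac wz.
\]
For every other short cycle, $U_C$ meets more than $3\beta$ windows, because $\mu(C)>3\beta$.
Since {\sc Regroup} does not apply, $U_C$ contains a whole member.
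By Observation~\ref{obs:stop} there are fewer than $t$ such cycles, and their total weight is at most $ts'$.
\end{proof}

\begin{theorem}
\label{thm:cycles}
Assume (\ref{eq:middles}).
In expected polynomial time, we either find at least $t$ disjoint $k$-paths, or mark some vertices of the middles and find disjoint cycles of $H$, each of weight at least $z^{61}\lambda$, with total weight at least $m\lambda/z^{114}$.
\end{theorem}
\begin{proof}
Start with the cycles of Lemma~\ref{lem:initial}.
The first phase has $s=\omega$, $s'=z^7\omega$ and $\beta=b$, and $\mu$ is the indicator function of the flagged vertices.
Here $a=z^8$ and $g>3b$, so (\ref{eq:phase}) holds.

In each later phase, $s$ is the previous value of $s'$, and we take $s'=2s$ and $\beta=z^6$.
The function $\mu$ equals $1/(2\omega)$ on the vertices marked at the start of the phase, and $0$ elsewhere.
Here $a=2z$ and $\mu(C)\ge z^7/2>3\beta$ for every cycle, so (\ref{eq:phase}) holds again.

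We finish after the first phase with $s'\ge z^{61}\lambda$.
There are at most $2+\log_2(2kz^{54})\le2z$ phases, and in each of them $ts'\le2m\lambda/z^{119}$.
So a phase that starts with $w\ge m\lambda/z^{114}$ keeps weight at least $(1-4/z)w$.
The initial weight is at least $m\lambda/z^{113}$ and $(1-4/z)^{2z}\ge e^{-9}\ge1/z$, so the theorem follows by induction.
\end{proof}

\section{Connecting terminals by long paths}

This section is independent of Sections 2 and 3.
An {\em instance} consists of
\begin{itemize}
\parskip=0pt
\item a graph $G'$, a set $T$ of {\em terminals}, and an integer $\lambda\ge1$;
\item a subgraph $L$ formed by $p$ disjoint paths, whose edges we call {\em blue};
\item $r\ge100p$ vertices of $L$, called {\em targets}, at pairwise distance at least $336\lambda$ in $L$;
\item $r$ disjoint paths of $G'$ from $T$ to the targets, which may meet $L$ arbitrarily.
\end{itemize}
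We will find $\Omega(r)$ disjoint paths between terminals, each with at least $\lambda$ edges.
Put $\theta=24\lambda$, so that the targets are at distance at least $14\theta$ in $L$.

\subsection{The sweeping algorithm}

The algorithm {\sc Sweep} maintains a {\em remainder} graph $R$, initially $G'$, and moves {\em heads} through it.
At the start there is a head at the first vertex of each of the $r$ given paths, and all targets are {\em live}.
At all times there are as many heads as live targets, and $R$ contains disjoint paths from the heads to the live targets.
In every iteration we compute such paths with the fewest non-blue edges in total, by a minimum cost flow.
We call them the {\em routes}.

A {\em chord} of a head is a blue path of $R$ that leaves the head by an edge not on its route.
It continues until it first reaches a vertex of some route, or until it cannot be continued.

Each head carries three {\em tokens}, one of each of the colors $1,2,3$.
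Each token $A$ records a set $\load(A)$ of blue edges, initially empty.

\begin{definition}[Operations of {\sc Sweep}]
\mbox{}
\begin{itemize}
\parskip=0pt
\item {\sc Advance}:
A head that has no chord, and whose route has an edge, moves along the first edge of its route.
The vertex it leaves is deleted from $R$.
If the edge is blue, it is added to the loads of the head's three tokens.
\item {\sc Discard}:
If a chord ends at a vertex on no route, delete all its vertices except the first.
\item {\sc Retire}:
Suppose that a chord $Q$ joins two heads, and that their tokens of some color can be named $A$ and $B$ so that
\begin{equation}
\label{eq:retire}
|E(Q)|+|\load(A)\setminus\load(B)|\ge\theta.
\end{equation}
Delete all vertices of $Q$ and remove both heads with their tokens.
The targets of their two routes are no longer live.
\item {\sc Swap}:
Suppose that a chord $Q$ joins two heads and {\sc Retire} does not apply to $Q$.
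Choose a color that no earlier {\sc Swap} has used at either end vertex of $Q$.
The two heads exchange their tokens of this color, and $E(Q)$ is added to the loads of these two tokens.
Delete the edges and inner vertices of $Q$.
\end{itemize}
({\em Comment}: A vertex has at most two blue edges, so at most one earlier {\sc Swap} took place at each end of $Q$, and a color is available.)
\end{definition}

{\sc Sweep} applies these operations until none is applicable.
Each operation preserves the existence of routes and deletes an edge, so the running time is polynomial.
The {\em track} of a head is the path along which it has moved.

\begin{observation}
\label{obs:tracks}
The tracks are disjoint.
The inner vertices of a chord used by {\sc Swap} or {\sc Retire} lie on no track and on no other such chord.
A blue track edge lies in one load of each color, and an edge of a swapped chord lies in exactly two loads.
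\end{observation}

\subsection{Performance analysis}

\begin{lemma}
\label{lem:progress}
When {\sc Sweep} ends, the remaining heads are exactly at the live targets, and no blue edge of $R$ is incident with them.
\end{lemma}
\begin{proof}
Suppose that some route has an edge.
As no operation applies, each head with such a route has a chord, and this chord ends at a non-initial vertex of a route.
Hence there are distinct heads $h_1,\ldots,h_j$, with $j\ge1$ and indices taken cyclically, such that a chord $Q_i$ of $h_i$ ends at a non-initial vertex $v_{i+1}$ of the route of $h_{i+1}$.
These chords are internally disjoint from the routes.
They are also internally disjoint from each other, since blue degrees are at most two.

Send each $h_i$ along $Q_i$ and then along the rest of the route of $h_{i+1}$.
This gives new disjoint paths to the live targets and uses no new non-blue edge.
By minimality, the skipped subpaths from $h_i$ to $v_i$ are entirely blue.
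Together with the chords they form a cycle in $L$, a contradiction.

So every route is a single vertex.
A blue edge at a head would now start a chord to which {\sc Discard}, {\sc Retire} or {\sc Swap} applies.
\end{proof}

\begin{lemma}
\label{lem:retire}
The number $\rho$ of {\sc Retire} operations is at least $r/116$.
\end{lemma}
\begin{proof}
We divide the blue edges into wasted, early and late edges.

{\bf Wasted edges.}
The following subpaths of $L$ are {\em wasted}:
each retired chord together with the at most two further blue edges deleted with it,
each discarded chord,
and each maximal blue path with at least one edge that is left in $R$ at the end.
Every other blue edge lies on a track or on a swapped chord.

Call a vertex of $R$ {\em loose} if it holds no head and has exactly one blue edge in $R$.
Initially at most $2p$ vertices are loose.
Only {\sc Retire} creates new ones, at most two each time.
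Each {\sc Discard} deletes a loose vertex, and by Lemma~\ref{lem:progress} each path left at the end has loose ends.
So the number of wasted paths is
\[
d\le\rho+(2p+2\rho)=3\rho+2p.
\]

{\bf Early edges.}
Two heads become a {\em sealed pair} when, for the first time, a {\sc Swap} between them leaves the exchanged tokens $A,B$ with $|\load(A)\cap\load(B)|\ge\theta$.
These common edges lie in no other load.
So from then on (\ref{eq:retire}) holds for any chord from one of these heads to a third head.
Consequently a sealed head swaps only with its partner, and $A$ and $B$ stay with the pair.

A {\sc Swap} is {\em early} if its heads were not sealed before it.
A blue edge is {\em early} if it lies on the chord of an early {\sc Swap}, or if a head advanced along it before one of its early {\sc Swap}s.

Consider an early {\sc Swap} with chord $Q$, and the two tokens $A,B$ of any color at its heads.
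Before the operation we have $|\load(A)\cap\load(B)|<\theta$, and (\ref{eq:retire}) fails.
So afterwards all six tokens have loads smaller than $2\theta$.
Every early edge thus lies in a load at a time when that load is smaller than $2\theta$.
There are $3r$ tokens and loads only grow, so there are at most $6r\theta$ early edges.

{\bf Late edges.}
The remaining blue edges are {\em late}.
A {\em group} is a sealed pair, or a head that is never sealed.
Every late edge is used by exactly one group, in an {\sc Advance} or a {\sc Swap}.
A {\em stretch} is a maximal path of late edges of one group.
Call the ends of the paths of $L$ and of the wasted paths {\em special}.
A special vertex has at most one blue edge that is not wasted.
So at most $2p+2d$ stretches contain a special vertex.

Consider a stretch with no special vertex, and let $y$ be one of its ends.
Then $y$ is on the track of a head $h$ of the group.
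The second blue edge at $y$ exists and is not wasted, so it was used by $h$.
By maximality of the stretch, this edge is early.
As $h$ used both an early and a late edge at $y$, it was at $y$ during its last early {\sc Swap}.
The stretch has two distinct ends.
Hence the group is a sealed pair, and the stretch joins the positions of its two heads at the moment of sealing.

At that moment the stretch is a component of the blue part of $R$.
Each of the two heads can advance only along it, since otherwise that head has a chord.
They do so until the remaining part is used as the chord $Q$ of a {\sc Swap}.
The edges along which one head has advanced in the meantime are in the loads of its own tokens and in no other load.
Since (\ref{eq:retire}) fails for $Q$, the stretch has fewer than $2\theta$ edges.
There are at most $r/2$ sealed pairs, so these stretches have at most $r\theta$ edges in total.

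{\bf Counting.}
Call the wasted paths and the stretches with a special vertex {\em bad}.
The bad paths are edge-disjoint, there are at most $3d+2p\le9\rho+8p$ of them, and they contain all but at most $7r\theta$ blue edges.

A target that stays live is the final position of a head and is never deleted.
So a stretch contains at most two such targets, one for each head of its group.
A wasted path can contain them only as its ends.
Exactly $2\rho$ targets do not stay live, and each of them is an inner vertex of at most one bad path.

A {\em gap} is a subpath of $L$ between consecutive targets.
There are at least $r-p$ gaps, each with at least $14\theta$ edges.
A bad path with $i$ inner targets has edges in at most $i+1$ gaps.
So at most $3(9\rho+8p)+2\rho$ gaps contain an edge of a bad path, and at most $7r\theta/(14\theta)=r/2$ gaps do not.
Therefore
\[
r-p\le 29\rho+24p+r/2.
\]
With $p\le r/100$, this gives $\rho\ge r/116$.
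\end{proof}

The two tokens of a {\sc Swap} cross the same chord, so the walks of the tokens are not disjoint.
We repair this by following only some of them.

\begin{theorem}
\label{thm:sweep}
Given an instance, one can find in polynomial time at least $r/6000$ disjoint paths of $G'$, each with both ends in $T$ and with at least $\lambda$ edges.
\end{theorem}
\begin{proof}
Run {\sc Sweep}.
Some color witnesses (\ref{eq:retire}) in $\rho_1\ge\rho/3$ of the {\sc Retire} operations.
From now on we ignore the tokens and {\sc Swap}s of the other colors.
Each of these $\rho_1$ operations gives a {\em couple} $(A,B)$ and a chord $Q$ as in (\ref{eq:retire}).
Different couples share no token.
For each couple, fix a set $F$ of exactly $\theta$ edges from $E(Q)\cup(\load(A)\setminus\load(B))$.

Select each couple independently with probability $1/2$.
An edge of $F$ is {\em good} if its couple is selected and, in case the edge lies on a swapped chord, the token exchanged there with $A$ is in no selected couple.
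That token is not $B$, so each edge of $F$ is good with probability at least $1/4$.
No edge is good for two couples.
By conditional expectations, we find a selection with at least $\rho_1\theta/4=6\rho_1\lambda$ good edges.

Now replay the sweep.
Each token of a selected couple starts with a {\em trace}, which is the one-vertex path at its initial terminal.
A trace held by a token always ends at the current position of the token.
The rules are as follows.
\begin{itemize}
\parskip=0pt
\item
When a token holding a trace advances, or is swapped with a token holding none, its trace is extended along the edge or the chord.
\item
Suppose that both tokens of a {\sc Swap} hold traces.
If one of the traces has at least $\lambda$ edges, output the two traces joined by the chord; the two tokens hold no trace afterwards.
Otherwise the traces stay in place, so the tokens exchange them.
\item
When a selected couple retires, output its two traces joined by $Q$, provided that both traces exist and this path has at least $\lambda$ edges.
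\end{itemize}

At most one {\sc Swap} of our color takes place at any track vertex.
A trace enters the vertex through this {\sc Swap} only if no trace has visited the vertex before.
With Observation~\ref{obs:tracks}, this shows that the traces are disjoint paths.
So the outputs are disjoint paths between terminals, each with at least $\lambda$ edges.

Let $n_0$ be the number of outputs.
At most $2n_0$ couples have a token involved in an output, and they have at most $2n_0\theta=48n_0\lambda$ good edges.
Consider any other selected couple $(A,B)$.
Both tokens hold traces throughout, and $|E(Q)|<\lambda$.
The token $A$ never holds a trace with $\lambda$ or more edges, since it would keep that trace until it took part in an output.
Each good edge of the couple outside $Q$ is appended to the trace that $A$ holds at the time.
It is therefore among the first $\lambda$ edges of one of the at most $2\rho_1$ traces.
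Hence
\[
6\rho_1\lambda\le48n_0\lambda+\rho_1\lambda+2\rho_1\lambda.
\]
By Lemma~\ref{lem:retire}, $n_0\ge\rho_1/16\ge r/(16\cdot3\cdot116)\ge r/6000$.
\end{proof}

\section{Approximating the {\sc $[k,\ell]$-Path Packing} problem}

\subsection{The rounding algorithm}

It remains to reserve some arms that avoid the cycles of Section 3 but can be linked to them.
For this we pack stars in the intersection graph of the family.

The algorithm {\sc Round} works in rounds.
Initially $\mcF$ is the family of Lemma~\ref{lem:sample}, and $\lambda$ is the least power of two that is at least $k$.
At the start of each round, every middle with respect to $\mcF$ has at most $\lambda$ vertices.

Two distinct members {\em clash} if one meets an arm of the other, where arms are taken with respect to $\mcF$.
At the start of a round, the {\em pool} consists of the members that clash with at most $z^2D$ others.

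\begin{definition}[Operation {\sc Collect}]
If a member $P$ of the pool meets at least $q$ other members of the pool, make $P$ a {\em center} and make $q$ of those members its {\em satellites}.
Remove from the pool $P$, its satellites, and all members that clash with $P$.
\end{definition}

A round applies {\sc Collect} as long as possible.
Let $\mcF'$ consist of the satellites that clash with no center.
Let $\mcG$ consist of the members of $\mcF'$ whose middles {\em with respect to $\mcF'$} have more than $\lambda/2$ vertices.

If $|\mcG|\ge m/z^2$, the round is {\em final}, and the paths are constructed as in Lemma~\ref{lem:final} below.
Otherwise we replace $\mcF$ by $\mcF'\setminus\mcG$ and halve $\lambda$.
By Observation~\ref{obs:arms}, this maintains the bound on the middles.
If $\lambda$ drops below $1$, we return a maximal set of disjoint members of $\mcF$.

\subsection{Performance analysis}

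\begin{lemma}
\label{lem:final}
In a final round, at least $t$ disjoint $k$-paths can be found in expected polynomial time.
\end{lemma}
\begin{proof}
Arms and middles of centers are taken with respect to $\mcF$, and middles of members of $\mcF'$ with respect to $\mcF'$.
A center meets more than $2D$ members, so its middle is nonempty.
It clashes with no other center and with no member of $\mcF'$.
In particular, each member of $\mcF'$ meets the middle of its center.

Let $G'$ be the union of the members of $\mcF'$ and the middles of the centers.
The arms of the centers are disjoint from each other and from $G'$.
For each center, put into $T$ the end of its middle that is adjacent to a longest arm.
Then every terminal has a private arm with at least $(k-\lambda)/2$ vertices.

The family $\mcF'$ satisfies (\ref{eq:middles}).
Unless we are done, Theorem~\ref{thm:cycles} gives $p$ disjoint cycles in $G'$ of total weight $w$, where
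\[
w\ge m\lambda/z^{114}\qquad\text{and}\qquad p\le w/(z^{61}\lambda).
\]
Partition the vertices of each cycle into subpaths, called {\em pieces}, of weight between $336\lambda$ and $672\lambda$.
For each piece, add an auxiliary vertex adjacent to all its vertices.
Compute a maximum collection of disjoint paths from $T$ to the auxiliary vertices, each stopping at its first auxiliary vertex.
Let $r_0$ be their number.

We claim that $r_0\ge w/(z^{60}\lambda)$.
Each marked vertex $v$ of a cycle lies on the middle of some $P\in\mcF'$.
Fix a walk that starts in $T$, follows the middle of the center of $P$, follows $P$ to $v$, and ends at the auxiliary vertex of the piece containing $v$.
This gives $w$ walks.
A center and its satellites carry at most $q\lambda$ of them.
Since the congestion is at most $z$, a vertex of $G'$ lies on at most $zq\lambda=z^{60}\lambda$ walks.
An auxiliary vertex lies on at most $672\lambda$ walks.
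So every separator has at least $w/(z^{60}\lambda)$ vertices, and Menger's theorem proves the claim.

Remove the auxiliary vertices.
By coloring the pieces with three colors, we keep $r\ge r_0/3$ of the paths such that no two end in consecutive pieces.
Their ends are the targets.
Delete one edge from each cycle to obtain $L$.
The targets are at distance at least $336\lambda$ in $L$, and $p\le r_0/z\le r/100$.
So we have an instance of Section 4, and Theorem~\ref{thm:sweep} gives at least
\[
\frac r{6000}\ge\frac m{18000\,z^{174}}\ge t
\]
disjoint paths of $G'$ between terminals, each with more than $\lambda$ vertices.

Attach the private arms at both ends of each path.
The paths remain disjoint, and each now has more than $\lambda+2\cdot\frac{k-\lambda}2=k$ vertices.
We take a $k$-path from each.
\end{proof}

\begin{theorem}
\label{thm:main}
For every $k\ge2$, the algorithm {\sc Round} finds at least $\nu^*/(16z^{180})$ disjoint $k$-paths in expected time $2^{O(k)}|V|^{O(1)}$.
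Hence the $k$-path packing linear program has integrality gap $O(\log^{180}k)$.
Moreover, {\sc Round} is an $O(\log^{180}k)$-approximation algorithm for the {\sc $[k,\ell]$-Path Packing} problem, for every $\ell$ with $k\le\ell\le\infty$.
\end{theorem}
\begin{proof}
If some round is final, or if the algorithm stops through Observation~\ref{obs:stop}, it has at least $t$ disjoint $k$-paths.
Suppose that neither happens.
We count the members lost in one round.
\begin{itemize}
\parskip=0pt
\item By Observation~\ref{obs:arms} there are at most $2Dm$ clashing pairs, so at most $4m/z^2$ members are outside the initial pool.
\item There are at most $m/q$ centers. Together with the members that clash with them, they number at most $(1+z^2D)m/q\le m/z^2$.
\item By Observation~\ref{obs:stop}, fewer than $qt\le m/z^2$ members are left in the pool.
\item Fewer than $m/z^2$ members are in $\mcG$.
\end{itemize}
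There are at most $z+1$ rounds, so at least $m-7(z+1)m/z^2\ge m/2$ members survive.
In the end all middles are empty, and each member meets at most $2D$ members.
The returned set thus has at least $m/(4D)\ge t$ paths.

In every case we obtain at least $t=m/z^{180}\ge\nu^*/(16z^{180})$ disjoint $k$-paths.
All steps after Lemma~\ref{lem:sample} take expected polynomial time.

Finally, an $i$-path with $i\ge k$ contains $\lfloor i/k\rfloor\ge i/(2k)$ disjoint $k$-paths.
So a feasible solution of {\sc $[k,\ell]$-Path Packing} covers at most $2k\nu^*$ vertices.
Our solution is feasible for every $\ell\ge k$ and covers at least $kt$ vertices.
The ratio is at most $32z^{180}=O(\log^{180}k)$.
\end{proof}

\section{Conclusions}

Packing paths on $k$ vertices, and covering vertices by paths on at least $k$ vertices, can be approximated within a factor polylogarithmic in $k$.
Thus the nearly linear hardness known for stars and for $2$-connected patterns does not extend to all connected patterns.
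The gain comes from building new paths out of the edges of a fractional packing, which a reduction to set packing cannot do.

Our result does not decide whether a ratio independent of $k$ is possible, and the exponent $180$ is unlikely to be close to the truth.
It would also be interesting to understand the trees between paths and stars, starting with subdivided stars with few legs.
The directed problem needs other ideas, since both {\sc Merge} and {\sc Swap} traverse subpaths in either direction.

\end{document}
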